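\documentclass[12pt, oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Quasi-compact K\"ahler manifolds and negative pinching:
a reduction to the compact case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a simpler proof of a theorem of Jost and Yang: a
complete noncompact negatively $\delta$-pinched manifold
($\delta>\frac14$) of finite volume and dimension at least $3$ never
has the same fundamental group as a quasi-compact K\"ahler manifold.
We show, by solving one Poisson equation on a covering space, that the
divisor at infinity could be filled in without changing the group.
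Harmonic maps are then needed only on a compact domain, and all
dimensions are treated at once. Examples at the end show where the
hypotheses are used.
\end{abstract}

\section{Introduction}

By work of Carlson and Toledo \cite{ct} and of Jost and Yau \cite{jy},
cocompact lattices in $SO(n,1)$, $n\ge3$, do not occur as fundamental
groups of compact K\"ahler manifolds. Hern\'andez \cite{h} and Yau and
Zheng \cite{yz} found the curvature estimate that carries this over to
{\it negatively $\delta$-pinched} manifolds with $\delta>\frac14$,
that is, to sectional curvature $-1\le K\le-\delta$. The same question
can be asked for a {\it quasi-compact K\"ahler manifold}
$M=X\setminus D$, where $X$ is a connected compact K\"ahler manifold
and $D$ is a possibly empty divisor with normal crossings. After Yang
\cite{y} had considered nonuniform real hyperbolic lattices, Jost and
Yang \cite{jya} obtained the following result. (For quasi-projective
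$M$ and $n=3$, see also \cite{bm, fs}.)

\begin{thm}
Let $N$ be a complete noncompact Riemannian manifold of finite volume
and dimension $n\ge3$, with $-1\le K\le-\delta$ for some
$\delta>\frac14$. Then no quasi-compact K\"ahler manifold has
fundamental group isomorphic to $\pi_1(N)$.
\end{thm}

The proof in \cite{jya} rests on the theory of Jost and Zuo
\cite{jz0, jz} of pluriharmonic maps on $M$, possibly of infinite
energy, with derivative estimates along $D$. A detailed treatment of
that theory for quasi-projective domains has since been given by
Daskalopoulos and Mese \cite{dm}. The proof then extends a singular
foliation and forms its leaf space by theorems of Mok and Kaup, and it
needs a separate argument for $n=3$. Our purpose is to prove Theorem 1
without any of these steps. We remove the divisor first, by means of

\begin{thm}
Let $N$ be a complete Riemannian manifold of finite volume and
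dimension $n\ge3$ whose curvature lies between two negative constants.
Assume that each cusp of $N$, if there is any, has the fundamental
group of a closed flat $(n-1)$-manifold. If $M=X\setminus D$ is a
quasi-compact K\"ahler manifold with $\pi_1(M)\cong\pi_1(N)$, then
$\pi_1(M)\to\pi_1(X)$ is an isomorphism.
\end{thm}

The idea is as follows. If the small loops around $D$ are nontrivial,
flatness of the cusps shows that their translation lengths are the
coefficients of a divisor of nonnegative self-intersection. A
ping-pong argument gives a covering of $M$ into which three copies of
this divisor can be glued. The Hodge index theorem, applied to two of
the copies, produces a holomorphic function near the third. Its level
sets are compact hypersurfaces, and they force $\pi_1(M)$ into the
fundamental group of a Riemann surface. Once $D$ is gone, the level
sets of a harmonic map lead to the same contradiction.

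\medskip\noindent{\bf Remark:}
The use of potential theory on coverings to construct fibrations is due
to Gromov \cite{g} and to Napier and Ramachandran \cite{nr}. The work
closest to ours is that of Dingoyan \cite{d}, who, following Campana
\cite{c}, applies the Hodge index theorem on coverings of a compact
K\"ahler manifold to divisors of self-intersection zero. Lemma 3 below
is a variant of a lemma in \cite[\S5.1]{d}; it needs neither a Green
function nor bounded geometry. Lemma 4 combines the
Castelnuovo--de Franchis argument for disjoint divisors (see Totaro
\cite{t} and Pereira \cite{p}) with a familiar argument on fundamental
groups of fibrations (see Nori \cite{n}). The compact case follows the
strategy of \cite{ct, jy, h, yz}. What we add is the divisor of Lemma 5
and the reduction in Theorem 2.

\section{Negatively pinched manifolds and the Hodge index theorem}

Throughout, $N$ is as in Theorem 2 and $\Gamma=\pi_1(N)$. This includes
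the manifolds of Theorem 1. Indeed, by a theorem of Gromov (see
\cite{bk}, and \cite{k} for another proof), each cusp of a complete
negatively $\delta$-pinched manifold of finite volume with
$\delta>\frac14$ is diffeomorphic to the product of a closed flat
manifold and a ray.

The group $\Gamma$ is torsion-free. We recall the standard facts about
its action on the sphere at infinity of the universal covering
$\widetilde N$ \cite{bo, e}. Each $g\ne1$ has a fixed set $\Fix(g)$
consisting of two points ($g$ hyperbolic) or one ($g$ parabolic). The
stabilizer $P_g$ of this set is infinite cyclic in the first case and a
cusp group in the second, and it acts freely and properly
discontinuously on the complement of $\Fix(g)$. Two nontrivial elements
that commute, or that share a fixed point, have the same fixed set.
Fixed points of hyperbolic elements are dense, and $\Gamma$ preserves
no nonempty finite set.

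Call a subgroup {\it elementary} if it lies in some $P_g$. We shall use
two consequences of the above.
\begin{itemize}
\item[(A)] An elementary normal subgroup of $\Gamma$ is trivial.
Otherwise $\Gamma$ would preserve its fixed set.
\item[(B)] $\Gamma$ does not embed in the fundamental group of a
Riemann surface. Otherwise it would itself be such a group. But if $N$
has a cusp, then $\Gamma$ is nonabelian and contains $\Z^2$, and if $N$
is closed, then $H_n(\Gamma;\Z/2)\ne0$.
\end{itemize}

\begin{lem}
Let $P=P_g$ with $g\ne1$.

{\rm (i)} There is $t\in\Gamma$, $t\ne1$, such that $P$ and $t$
generate the free product $P*\langle t\rangle$.

{\rm (ii)} There is a conjugation-invariant function $\ell:P\to\R$,
positive on $P\setminus\{1\}$, with the following property. For each
$\gamma\in P\setminus\{1\}$, the centralizer of $\gamma$ in $P$ has a
homomorphism $\phi$ to $\R$ with $\phi\le\ell$ and
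$\phi(\gamma)=\ell(\gamma)$.
\end{lem}

\pf{Proof:} (i) Take a hyperbolic element $h$ whose fixed points lie
outside $\Fix(g)$. If $p\in P$ and $p\Fix(h)$ meets $\Fix(h)$, then
$\Fix(php^{-1})=\Fix(h)$. So $p$ lies in the cyclic group $P_h$ and
fixes $\Fix(h)$ pointwise, which forces $p=1$. By proper discontinuity,
$\Fix(h)$ has a neighborhood $V$ with $pV\cap V=\emptyset$ for all
$p\in P\setminus\{1\}$. If $t$ is a high power of $h$, every $t^k$ with
$k\ne0$ maps the complement of $V$ into $V$. Now apply the ping-pong
lemma.

(ii) The group $P$ acts freely by isometries on a Euclidean space
$\R^d$, with $d=1$ or $n-1$. Let $v_p$ be the shortest vector in the
affine subspace $\{px-x: x\in\R^d\}$, and put $\ell(p)=|v_p|$. This is
positive for $p\ne1$. If $L_q$ is the linear part of $q$, then
$v_{qpq^{-1}}=L_qv_p$, so $\ell$ is conjugation-invariant. If $q$
commutes with $\gamma$, then $L_q$ fixes $v_\gamma$, and therefore
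\[
\phi(q)=\langle qx-x,\,v_\gamma\rangle/|v_\gamma|
\]
does not depend on $x$. This independence makes $\phi$ a homomorphism.
Choosing $x$ with $qx-x=v_q$ gives $\phi(q)\le\ell(q)$, with equality
for $q=\gamma$. \eop

The next lemma is the estimate of \cite{h, yz}. We include the short
computation, which goes back to Micallef and Moore \cite{mm} in
positive curvature. The curvature tensor $R$ is extended complex
multilinearly, and $R(x,y,x,y)=K(x,y)$ for orthonormal $x,y$.

\begin{lem}
If $-1\le K\le-\delta<-\frac14$, then $R(v,w,\bar v,\bar w)<0$ for all
linearly independent complex tangent vectors $v,w$.
\end{lem}

\pf{Proof:} The sign depends only on the span of $v$ and $w$. A complex
symmetric bilinear form has a unitary basis in which it is real and
diagonal. Applying this to the complexified metric on the span, we may
assume that $v=x_1+ix_2$ and $w=x_3+ix_4$ are unit vectors and that the
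real vectors $x_j$ are mutually orthogonal. Write
$R_{abcd}=R(x_a,x_b,x_c,x_d)$. Berger's inequality \cite{b} gives
$|R_{1234}|\le\frac23(1-\delta)\prod|x_j|\le\frac16(1-\delta)$. By the
Bianchi identity,
\begin{align*}
R(v,w,\bar v,\bar w)&=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\\
&\le-\delta+\tfrac13(1-\delta)<0. \tag*{$\Box$}
\end{align*}

We now turn to K\"ahler manifolds, and write
$dd^c=\frac{i}{2\pi}\partial\bar\partial$. The following lemma is all
the analysis that we need on noncompact manifolds.

\begin{lem}
Let $(Y,\omega)$ be a connected complete K\"ahler manifold of dimension
$m\ge2$. Let $\Theta$ be a smooth closed real $(1,1)$-form with compact
support such that
\[
\int_Y\Theta\wedge\omega^{m-1}=0,\qquad
\int_Y\Theta^2\wedge\omega^{m-2}\ge0 .
\]
Then $\Theta=dd^cf$ for a smooth real function $f$.
\end{lem}

\pf{Proof:} Consider the Hilbert space of functions $v\in H^1_{loc}(Y)$
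with $dv\in L^2$, modulo constants, with norm $\|dv\|$. The functional
$v\mapsto\int v\,\Theta\wedge\omega^{m-1}$ is well defined on it. It is
bounded, by the Poincar\'e inequality on a smooth relatively compact
domain containing the support of $\Theta$. The Riesz representation
theorem and elliptic regularity give a smooth $f$ with $df\in L^2$ and
$dd^cf\wedge\omega^{m-1}=\Theta\wedge\omega^{m-1}$.

The closed form $\sigma=\Theta-dd^cf$ is thus primitive, so
$\sigma^2\wedge\omega^{m-2}=-c_m|\sigma|^2\omega^m$ pointwise, with
$c_m>0$. Let $\chi$ be a cut-off function with compact support, equal
to $1$ on the support of $\Theta$. Stokes' theorem gives
\[
\int\chi^2\sigma^2\wedge\omega^{m-2}
=\int\Theta^2\wedge\omega^{m-2}
+2\int\chi\,d\chi\wedge d^cf\wedge\sigma\wedge\omega^{m-2}.
\]
The first term on the right is nonnegative, so the Cauchy--Schwarz
inequality yields $\|\chi\sigma\|\le C_m\sup|d\chi|\cdot\|df\|$. Since
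$Y$ is complete, we can let $\chi\to1$ with $\sup|d\chi|\to0$. Hence
$\sigma=0$. \eop

\section{Fibrations over curves and proofs of the theorems}

From now on $M=X\setminus D$ and $\pi_1(M)=\Gamma$. Let $\omega$ be a
K\"ahler form on $X$ and $m=\dim_{\mathbb C}X$. By (B), $m\ge2$. Both
theorems will be proved by contradicting the following lemma.

\begin{lem}
There is no smooth proper submersion from a nonempty connected open set
$W\subset M$ to a disc in $\R^2$ whose fibres are complex hypersurfaces
with fundamental groups having elementary image in $\Gamma$.
\end{lem}

\pf{Proof:} Suppose there is one. It is a trivial bundle, so its fibres
$Z_b$ are compact, connected and homologous. Pick three of them, $Z_0$,
$Z_1$ and $Z_2$. By the Poincar\'e--Lelong formula and the $dd^c$-lemma
on $X$, there are real functions $G_1,G_2$ with
$dd^cG_i=[Z_i]-[Z_0]$. Then $\alpha_i=\partial G_i$ is a closed
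meromorphic $1$-form with polar divisor $Z_0+Z_i$. On every other fibre
$G_i$ is pluriharmonic, hence constant, so $\alpha_1$ and $\alpha_2$
annihilate its tangent hyperplanes. Thus $\alpha_1\wedge\alpha_2=0$ on
an open set, and so everywhere. Write $\alpha_1=\varphi\alpha_2$. The
meromorphic function $\varphi$ on $X$ has a pole along $Z_1$, so it is
not constant. Since $d\varphi\wedge\alpha_2=0$, it is constant along
each $Z_b$, away from its indeterminacy set.

Resolve the indeterminacy by blowing up. Replace $M$ by its preimage,
which has the same fundamental group, and the $Z_b$ by their strict
transforms. Stein factorization gives a holomorphic map $f:X\to C$ with
connected fibres onto a compact Riemann surface, contracting each
$Z_b$. The singular fibres have finitely many components, so some $Z_b$
is a whole smooth fibre. As this fibre lies in $M$, the analytic set
$f(X\setminus M)$ is finite. Remove this set and the critical values
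from $C$, and call the result $C^\circ$.

Then $M^\circ=f^{-1}(C^\circ)\subset M$ is a fibre bundle over
$C^\circ$, and $\pi_1(M^\circ)\to\Gamma$ is onto. The image of the
fundamental group of the fibre is normal and elementary, hence trivial
by (A). So this surjection factors through a homomorphism
$\tau:\pi_1(C^\circ)\to\Gamma$.

Let $S=f(M)$ and $c\in S\setminus C^\circ$. Take a small holomorphic
disc in $M$ that meets $f^{-1}(c)$ only at its centre. Its boundary is
trivial in $\Gamma$ and projects to a positive power of a small loop
around $c$. Since $\Gamma$ is torsion-free, $\tau$ kills that loop.
Therefore $\tau$ descends to $\pi_1(S)$, and there it is a left inverse
of $f_*:\Gamma\to\pi_1(S)$. This contradicts (B). \eop

Next we look at the divisor. After blowing up points and submanifolds
of $D$, which changes neither $M$ nor $\pi_1(X)$, we may assume that
its irreducible components $D_j$ are smooth. A {\it meridian} of $D_j$
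is the boundary of a small holomorphic disc transverse to $D_j$ at a
smooth point of $D$. For a divisor $Z$ defined near $D_j$, put
\[
Z\cdot D_j=\int_{D_j}c_1(Z)\wedge\omega^{m-2}.
\]
If $Z$ is effective and does not contain $D_j$, this number is
nonnegative, and it is positive if $Z$ meets $D_j$. Also
$D_k\cdot D_j=D_j\cdot D_k$.

\begin{lem}
Suppose that all meridians are nontrivial in $\Gamma$, and let
$E=D_1\cup\dots\cup D_r$ be a connected component of $D$.

{\rm (i)} $E$ has a connected open neighborhood $U$ with $U\cap D=E$
such that $\pi_1(U\setminus E)$ has elementary image in $\Gamma$.

{\rm (ii)} There are real numbers $a_j>0$ such that
$A=\sum_{j=1}^r a_jD_j$ satisfies $A\cdot D_j\ge0$ for $1\le j\le r$.
\end{lem}

\pf{Proof:} Choose $\epsilon$ so small that every ball of radius
$3\epsilon$ centred on $E$ lies in a coordinate polydisc $\Pi$ that
misses $D\setminus E$ and meets each $D_j$ in a coordinate hyperplane
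or not at all. The groups $\pi_1(\Pi\setminus D)$ are abelian. Let
$T_j$ be the $\epsilon$-neighborhood of $D_j$, and let $U=\bigcup T_j$.

(i) Let $\widetilde M$ be the universal covering of $M$. Call a
component of the preimage of $B\setminus D$ in $\widetilde M$ a
{\it $j$-patch} if $B$ is an $\epsilon$-ball centred on $D_j$. Lifting
a meridian of $D_j$ in $B$, starting from the patch, gives a nontrivial
element of $\Gamma$. It depends only on $j$ and the patch, because
$\pi_1(\Pi\setminus D)$ is abelian. If a $j$-patch meets a $k$-patch,
the two balls lie in a single $\Pi$. So the two elements commute, and
they are equal if $j=k$.

It follows that the fixed set of these elements is constant along each
component of the preimage of $U\setminus E$. The stabilizer of the
component preserves this set. Thus $\pi_1(U\setminus E)$ maps into some
$P=P_g$. In the same way, the element attached to $j$-patches is
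constant along each component of the preimage of $T_j\setminus D$. Thus
the image of $\pi_1(T_j\setminus D)$ in $P$ centralizes the image
$\gamma_j$ of a meridian of $D_j$.

(ii) Take $\ell$ from Lemma 1 and put $a_j=\ell(\gamma_j)$. All
meridians of $D_j$ are conjugate in $\pi_1(U\setminus E)$, so $\ell$
takes the value $a_j$ on each of them. Fix $j$. The homomorphism $\phi$
that Lemma 1 attaches to $\gamma_j$ defines a class in
$H^1(T_j\setminus D;\R)$. Consider the exact sequence
\[
H^1(T_j\setminus D;\R)\to H^2(T_j,T_j\setminus D;\R)\to H^2(T_j;\R).
\]
The middle group has one real coordinate for each irreducible component
$Z$ of $D\cap T_j$. The first map evaluates a class on the meridians
$\gamma_Z$, and the second takes the Chern class of the resulting real
divisor. Hence the divisor $\sum_Z\phi(\gamma_Z)Z$ has zero class in
$H^2(T_j;\R)$. For $Z=D_j$ the coefficient is $a_j$. For
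$Z\subset D_k$ with $k\ne j$ it is at most $a_k$, and
$Z\cdot D_j\ge0$. Therefore
\[
0=\sum_Z\phi(\gamma_Z)\,Z\cdot D_j\le\sum_ka_k\,D_k\cdot D_j
=A\cdot D_j. \tag*{$\Box$}
\]

\pf{Proof of Theorem 2:} Putting a component of $D$ back into $M$
divides $\pi_1(M)$ by the normal closure of its meridian. So we may put
back all components with trivial meridian, and it suffices to show that
none remains. Suppose otherwise, and take $E$, $U$ and $A$ from Lemma
5. Note that $A\cdot A\ge0$.

\pf{Step 1: Three copies of $E$.} Let $\widetilde U$ be a component of
the preimage of $U\setminus E$ in $\widetilde M$. Its stabilizer lies
in some $P=P_g$. Take $t$ from Lemma 1, and let $H$ be the kernel of
the homomorphism $P*\langle t\rangle\to\Z$ that sends $P$ to $0$ and
$t$ to $1$. The stabilizer of $t^i\widetilde U$ lies in
$t^iPt^{-i}\subset H$. So the image of $t^i\widetilde U$ in
$\widehat M=H\backslash\widetilde M$ projects biholomorphically onto
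$U\setminus E$. These images are disjoint for different $i$, because
$ht^i\widetilde U=t^k\widetilde U$ with $h\in H$ implies
$t^{-k}ht^i\in P$, and so $i=k$.

Glue copies $U_0,U_1,U_2$ of $U$ to $\widehat M$ along three of these
sheets. We get a connected complex manifold
$Y=\widehat M\cup E_0\cup E_1\cup E_2$, where $E_i\subset U_i$ is the
copy of $E$, and a local biholomorphism $\pi:Y\to X$.

To put a complete metric on $Y$, choose for each component $D_j$ of $D$
a defining section $s_j$ and a Hermitian metric with
$\lambda_j=\log|s_j|^2\le-1$. Put $\psi=-\sum_j\log(-\lambda_j)$. For
all small $c>0$ we have on $M$
\[
\omega+c\,dd^c\psi\ \ge\ \tfrac12\omega
+c\sum_j\lambda_j^{-2}\,d\lambda_j\wedge d^c\lambda_j .
\]
So the left side is a complete K\"ahler form, the usual one of
Poincar\'e type \cite{cg}. Let $\eta$ be a smooth function on $Y$ that
vanishes near the $E_i$ and equals $1$ outside a compact subset of
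$\bigcup U_i$. Set
\[
\omega_Y=\pi^*\omega+c\,dd^c(\eta\cdot\psi\circ\pi).
\]
Outside a fixed compact neighborhood of the $E_i$, this is the lift of
the complete metric of $M$. On that neighborhood it is positive if $c$
is small. So $(Y,\omega_Y)$ is a complete K\"ahler manifold.

\pf{Step 2: A pluriharmonic function.} Let
$\beta=\chi\sum_{j=1}^ra_j\lambda_j$, where $\chi$ has compact support
in $U$ and equals $1$ near $E$. By the Poincar\'e--Lelong formula,
$dd^c\beta=[A]-\theta$. Here $\theta$ is a smooth closed $(1,1)$-form
with compact support in $U$ that represents the class of $A$. Let
$\beta_i$ and $\theta_i$ be the copies of $\beta$ and $\theta$ on
$U_i$, extended by zero to $Y$, and put $\Theta=\theta_0-\theta_1$.
Since $\omega_Y-\pi^*\omega$ is exact, Stokes' theorem gives
\[
\int_Y\Theta\wedge\omega_Y^{m-1}=0,\qquad
\int_Y\Theta^2\wedge\omega_Y^{m-2}=2\,A\cdot A\ge0 .
\]
By Lemma 3, $\Theta=dd^cf$. The function $G=f+\beta_0-\beta_1$ is then
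pluriharmonic on the connected manifold $Y\setminus(E_0\cup E_1)$. It
tends to $-\infty$ at $E_0$, so by analyticity it is not constant on
any nonempty open set. Its restriction to $U_2\cong U$ is therefore a
nonconstant pluriharmonic function on $U$, smooth across $E$. We denote
it again by $G$.

\pf{Step 3: Compact level sets.} On each of the compact manifolds
$D_1,\dots,D_r$ the function $G$ is constant. So the closed holomorphic
form $\partial G$ has no periods on $E$, nor on a neighborhood
$V\subset U$ that deformation retracts onto $E$. Thus $\partial G=dF$
for a nonconstant holomorphic function $F$ on $V$, and we may assume
that $F=0$ on $E$. Write $\operatorname{div}F=\sum b_kD_k+Q$, where
$b_k>0$ and $Q$ is effective with no component in $E$. This divisor is
principal, so
\[
0=\sum_ja_j\,\operatorname{div}F\cdot D_j
=\sum_kb_k\,A\cdot D_k+\sum_ja_j\,Q\cdot D_j .
\]
Every term on the right is nonnegative. Hence $Q$ does not meet $E$.

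We can therefore choose a neighborhood $V'\Subset V$ of $E$ such that
the zeros of $F$ in $\overline{V'}$ are exactly $E$. If $\rho>0$ is
less than the minimum of $|F|$ on $\partial V'$, then
$F:V'\cap\{|F|<\rho\}\to\{|z|<\rho\}$ is proper and open. Choose a disc
of nonzero regular values in its image, and let $W$ be a component of
the preimage of this disc. Then $W\subset U\setminus E$, so by Lemma
5(i) the fibres of $F|_W$ have elementary image in $\Gamma$. This
contradicts Lemma 4. \eop

\pf{Proof of Theorem 1:} Suppose that $\pi_1(M)\cong\Gamma$. By Theorem
2 we may assume that $M=X$ is compact. We use two classical results.
\begin{itemize}
\item If the fundamental group of a closed Riemannian manifold acts
isometrically on a Hadamard manifold with no fixed point at infinity,
then there is an equivariant harmonic map from the universal covering
(Labourie \cite{l}, Corlette \cite{co}).
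\item Let $u$ be a harmonic map from a compact K\"ahler manifold $X$ to
a manifold with $R(v,w,\bar v,\bar w)\le0$ for all complex tangent
vectors $v,w$. Then $R(v,w,\bar v,\bar w)=0$ for all
$v,w\in du(T^{1,0}_xX)$ and all $x\in X$ (Sampson \cite{s}).
\end{itemize}
The first gives a harmonic map $u:X\to N$ that induces an isomorphism
of fundamental groups. By the second and Lemma 2, $du(T^{1,0}_xX)$ has
complex dimension at most $1$. So at every point $\ker du$ contains a
complex hyperplane of $T_xX$.

The rank of $du$ is $2$ somewhere. Indeed, a cusp provides a subgroup
$\Lambda\cong\Z^2$ of $\Gamma$, and the two generators of $\Lambda$
span a smooth map from the $2$-torus to $X$. Its composition with $u$
lifts to a homotopy equivalence from the torus to
$\Lambda\backslash\widetilde N$. Such a map is nonzero on $H^2$, so it
cannot pull back every $2$-form to zero.

Now choose a smooth map $q:N\to\R^2$ such that $p=q\circ u$ has rank
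$2$ somewhere. By Sard's theorem and compactness, the image of $p$
contains a disc of regular values. Let $W$ be a component of the
preimage of this disc. On $W$, the space $\ker dp$ has real codimension
$2$ and contains $\ker du$, which contains a complex hyperplane. So the
three spaces coincide. The fibres of $p|_W$ are therefore complex
hypersurfaces on which $u$ is constant, and their fundamental groups
have trivial image in $\Gamma$. This contradicts Lemma 4 and proves the
theorem. \eop

\section{Examples showing the role of the hypotheses}

A punctured hyperbolic Riemann surface of finite area is quasi-compact
K\"ahler, so both theorems need $n\ge3$. In the proofs, this condition
enters through (B) and through the subgroup $\Z^2$ of a cusp group.

The strict pinching in Theorem 1 and the flat cusps in Theorem 2 are
needed as well. Let $N$ be the quotient of the complex ball of
dimension at least $2$ by a neat nonuniform arithmetic lattice. It has
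finite volume and, after scaling, $-1\le K\le-\frac14$. It is also the
complement, in its toroidal compactification, of disjoint abelian
varieties with negative normal bundles. The meridians generate the
centres of the cusp groups, which are of Heisenberg type. A power of
each meridian is a commutator in its cusp group, so Lemma 1(ii) fails,
and Lemma 5(ii) fails with it. Lemma 1(ii) also fails for the cusps of
Cayley hyperbolic manifolds. Our argument therefore does not give the
separate theorem of \cite{jya} on nonuniform lattices in $F_{4(-20)}$.

\medskip\noindent{\bf Remark:}
Theorem 1 remains true for closed $N$. Theorem 2 covers this case, and
the cusp was used afterwards only to show that $du$ has rank $2$
somewhere. For closed $N$ this follows from another theorem of Sampson
\cite{s0}: a nonconstant harmonic map of rank at most $1$ on a closed
connected manifold has its image in a closed geodesic. That would make
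$\Gamma$ cyclic.

\end{document}
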